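\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\AF}{\mathfrak A}
\newcommand{\XF}{\mathfrak X}
\newcommand{\SF}{\mathfrak S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Hb}{\mathbf H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
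\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular measures and frequency localization]
{Eigenvalues of singular measures and Connes integration by frequency localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\AF$ be a pseudodifferential operator of order $-N/2$ in $\R^N$, and let $P$ be a
signed measure with $L\log L$ densities on Ahlfors regular rectifiable sets of various
dimensions. We give a short proof of G.~Rozenblum's Weyl law for the operator
$\AF^*P\AF$, including a proof of the underlying eigenvalue estimate. The operator is
compressed to a window of frequencies, and the traces of the powers of the compression are
computed by blowing up the measure. The same estimates yield Connes' integration formula for
Ahlfors regular measures of any dimension, integer or not.
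\end{abstract}
\maketitle

\section{Introduction}

\subsection{Operators associated with singular measures}
In the paper \cite{R}, which continues \cite{RSh}, G.~Rozenblum studied Birman--Schwinger
type operators $\Tb_P=\AF^*P\AF$, with $\AF$ of the critical order $-N/2$ and $P$ a
singular measure in $\R^N$. His main theorem states that if $P$ is carried by rectifiable
sets, then the eigenvalues of $\Tb_P$ obey a Weyl law, to which sets of all dimensions
contribute with the same order. Connes' integration formula follows.

The proof has several stages. An eigenvalue estimate is derived from Maz'ya's embedding
theorem, piecewise polynomial approximation and the Besicovitch covering lemma. The
positive and negative parts of $P$ are then separated in space. On one Lipschitz surface
the problem is reduced to the results of \cite{RT1,RT2} on potential type operators; these
rest on the Birman--Solomyak theorem \cite{BS77} and on a delicate approximation by smooth
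surfaces. Finally, the surfaces and the dimensions are added one at a time.

The proof given here uses none of this. The eigenvalues of size $\la$ created by a
$d$-dimensional measure come from frequencies $|\xi|\asymp\la^{-1/d}$. After compression to
these frequencies we have a rapidly decaying kernel, so the traces of the powers of the
operator depend only on the blow-ups of the measure, and these are planes. This
computation is indifferent to the sign of $P$. Different dimensions occupy disjoint ranges
of frequencies, so their contributions add up. Apart from textbook operator theory and
measure theory, the proof of the Weyl law uses one fact: a rectifiable set has approximate
tangent planes almost everywhere.

\subsection{The operators and the measures}
Let $\hat u$ be the unitary Fourier transform, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
\[
 (\AF u)(x)=\int\sigma(x,\xi)\hat u(\xi)\,d\xi,\qquad
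 \sigma(x,\xi)=(2\pi)^{-N/2}e^{ix\cdot\xi}a(x,\xi).
\]
The symbol is classical of order $-N/2$. Thus, uniformly in $x$,
\[
 |\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\langle\xi\rangle^{-N/2-|\alpha|},
 \qquad |a-a_0|\le C|\xi|^{-N/2-1}\ \text{ for }|\xi|\ge1,
\]
where $a_0$ is smooth for $\xi\ne0$ and homogeneous of degree $-N/2$ in $\xi$. Ellipticity
is not assumed. This class contains $\AF_0=(1-\Delta)^{-N/4}$. It also contains the
compactly supported operators in a domain $\Omega$ considered in \cite{R}: extending such
an operator by zero changes only the null space of $\Tb_P$. We put
\[
 \rho(x)=(2\pi)^{-N}\int_{|\xi|=1}|a_0(x,\xi)|^2\,dS(\xi).
\]

\begin{defin}\label{def}
Let $0<d\le N$. A compactly supported Borel measure $\mu\ge0$ is \emph{$d$-admissible} if
$\mu(B(x,r))\le Cr^d$ for all $x$ and $r>0$, and if for $0<r\le1$ its support can be
covered by at most $C_0r^{-d}$ balls of radius $r$.
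\end{defin}

An Ahlfors $d$-regular measure with compact support is $d$-admissible: take balls centered
at a maximal $r$-separated subset of the support. So is the surface measure on a compact
Lipschitz surface of dimension $d$. Admissibility is preserved by restrictions and finite
sums.

Let $\Psi(t)=t\log(e+t)$. The space $L^\Psi(\mu)=L\log L(\mu)$ carries the norm
$\|V\|_\Psi=\inf\{c>0:\int\Psi(|V|/c)\,d\mu\le1\}$, which is equivalent to the Orlicz norms
in \cite{R}. If $P$ is a finite sum of measures $V\mu$, with $\mu$ admissible and
$V\in L^\Psi(\mu)$ real, then $\Tb_P$ is the operator in $L_2(\R^N)$ with the quadratic form
\[
 \int|(\AF u)(x)|^2\,P(dx),
\]
defined first on the Schwartz class. We show below that $\Tb_P$ is bounded and compact.
The number of eigenvalues of $\pm\Tb$ greater than $\la$ is denoted by $n_\pm(\la,\Tb)$,
and the number of singular values $s_k(\Tb)$ greater than $\la$ by $n(\la,\Tb)$.

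\subsection{Main results}
A set is \emph{$d$-rectifiable} if, up to a set of zero Hausdorff measure $\Hc^d$, it is
covered by countably many Lipschitz images of $\R^d$.

\begin{thm}\label{Weyl}
For $d=1,\dots,N$, let $\XF_d\subset\R^N$ be a compact $d$-rectifiable set, possibly empty,
such that $\mu_d=\Hc^d|_{\XF_d}$ is $d$-admissible. Let $V_d\in L^\Psi(\mu_d)$ be real and
$P=\sum_dV_d\mu_d$. Then
\begin{equation}\label{main}
 \lim_{\la\to0}\la\, n_\pm(\la,\Tb_P)=C_\pm:=\sum_d\frac1d\int\rho\,(V_d)_\pm\,d\mu_d .
\end{equation}
\end{thm}

Let $\SF_{1,\infty}$ be the ideal of operators with $s_k=O(1/k)$. A \emph{normalized trace}
is a unitarily invariant linear functional on $\SF_{1,\infty}$ that equals $1$ on
$\operatorname{diag}(1/k)$. Every normalized singular trace on the Dixmier--Matsaev ideal,
in particular every Dixmier trace, restricts to such a functional.

\begin{thm}\label{Connes}
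Let $P=\sum_jV_j\mu_j$ be a finite sum, where $\mu_j$ is $d_j$-admissible for some real
$d_j\in(0,N]$ and $V_j\in L^\Psi(\mu_j)$ is real. Then, for every normalized trace $\tau$,
\[
 \tau(\Tb_P)=\sum_j\frac1{d_j}\int\rho\,V_j\,d\mu_j .
\]
\end{thm}

For $\AF=\AF_0$ these statements contain the main results of \cite{R}, Theorems 6.5--6.7
(we follow the numbering of the arXiv text). Ahlfors regularity is assumed there in
Theorems 6.5 and 6.6, and is used in the proof of Theorem 6.7. Some such condition is
indispensable; see the end of Section~\ref{S.bdd}. The results of \cite[Sect.~5]{R} on
Lipschitz surfaces, with general $\AF$, are contained as well, and manifolds are treated in
Section~\ref{S.man}. Theorem~\ref{Connes} requires no rectifiability. It therefore confirms
the conjecture, made in \cite[Sect.~1.5]{R}, that measurability persists in fractional
dimensions.

\begin{rem}
By \eqref{volume} below, the coefficient in \eqref{main} agrees with the one in
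\cite[Theorem 2.4]{RSh}. For $\AF_0$ the factor $\rho/d$ equals $\omega_{N-1}/(d(2\pi)^N)$,
where $\omega_{N-1}$ is the area of the unit sphere in $\R^N$. The powers of $2\pi$ in
Theorem 5.2 and formula (5.5) of the arXiv text of \cite{R} are misprinted. As a check, for
the unit circle in $\R^2$ the eigenvalues behave like $1/(2|k|)$, $k\in\mathbb Z$, so
$\la n_+(\la)\to1$, as \eqref{main} predicts.
\end{rem}

\subsection{Related approaches}
The $L\log L$ estimate, Theorem~\ref{Est} below, is due to Solomyak \cite{Sol} and
Sukochev--Zanin \cite{SZ} for the Lebesgue measure, and to Karuhanga--Shargorodsky
\cite{KSh} and Rozenblum--Shargorodsky \cite{RSh} for Ahlfors regular measures. Cutting a
kernel at a frequency that depends on $V(x)$ is Cwikel's idea \cite{Cw}; see also
\cite{HKRV}. The closest relative of our proof of the estimate is the work of Liu and Zhang
\cite{LZ}, who treat classical and quantum tori by a splitting into finite rank,
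Hilbert--Schmidt and bounded terms. They rely on an orthonormal basis of unitaries. For a
singular measure, Lemmas~\ref{L.kernel} and~\ref{L.low} take its place.

The method of moments goes back to Szeg\H o; see \cite{KMS}. P\'erez-Esteva and Uribe
\cite{PU} applied it to Berezin--Toeplitz operators with measures on smooth submanifolds.
Approximation up to terms of small rank and small norm is the basis of the perturbation
lemma of Birman and Solomyak \cite[Lemma 1.5]{BS80}. With approximants depending on the
scale, it is familiar from the theory of locally Toeplitz matrices \cite{Til}. The proof of
Theorem~\ref{Connes} is in the spirit of \cite{KLPS}.

Ponge \cite{Po1,Po2} has given soft proofs of the Birman--Solomyak theorem, and Rozenblum
and Tashchiyan \cite{RT3} have found another way to separate signs. As far as we know, all
earlier proofs of the Weyl law in this singular setting pass through \cite{RT1,RT2}.

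\section{Boundedness}\label{S.bdd}

In this section and the next, $\mu$ is $d$-admissible. Constants depend only on $\mu$, $d$
and $\AF$ unless otherwise indicated, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

We identify $u$ with $\hat u$. For $0\le W\in L^\Psi(\mu)$ let $\Sb_W$ be the operator from
$L_2(\R^N,d\xi)$ to $L_2(\mu)$ with kernel $W(x)^{1/2}\sigma(x,\xi)$, defined first on
$L_1\cap L_2$. We write $\Sb$ for $\Sb_W$ with $W=1$. Once these operators are known to be
bounded, we have
\begin{equation}\label{factor}
 \Tb_{V\mu}=\Sb_{V_+}^*\Sb_{V_+}-\Sb_{V_-}^*\Sb_{V_-},
 \qquad\text{and}\qquad \Tb_{V\mu}=\Sb^*V\Sb\ \text{ for bounded }V.
\end{equation}
Let $\Pi_R$ be multiplication by the indicator of $\{|\xi|<R\}$, and let $\chi_h$ be
multiplication by $\chi(h\xi)$.

\begin{lem}\label{L.kernel}
Let $\chi\in C_0^\infty(\R^N\setminus\{0\})$ be real and $0<h\le1$. The kernel $K_h$ of
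$(\Sb\chi_h)(\Sb\chi_h)^*$ satisfies
\begin{equation}\label{decay}
 |K_h(x,y)|\le C_{p,\chi}\langle(x-y)/h\rangle^{-p}\quad\text{for every }p,
\end{equation}
and $\|\Sb\chi_h\|^2\le C_\chi h^d$.
\end{lem}

\begin{proof}
Put $a_h(x,\xi)=h^{-N/2}a(x,\xi/h)$. Rescaling $\xi$, we obtain
\begin{equation}\label{K}
 K_h(x,y)=(2\pi)^{-N}\int e^{i(x-y)\cdot\xi/h}\,
 a_h(x,\xi)\overline{a_h(y,\xi)}\,\chi(\xi)^2\,d\xi .
\end{equation}
On $\supp\chi$, each $\xi$-derivative of $a_h$ is bounded uniformly in $x$ and $h$.
Integration by parts gives \eqref{decay}. Take $p=N+1$ and sum over dyadic annuli around $x$:
\[
 \int|K_h(x,y)|\,\mu(dy)\le C_\chi\sum_{j\ge0}2^{-j(N+1)}(2^jh)^d\le C_\chi h^d .
\]
Since $|K_h|$ is symmetric, the Schur test gives the norm bound.
\end{proof}

\begin{lem}[high frequencies]\label{L.high}
For $R\ge1$ we have $\Sb_W(1-\Pi_R)=\Yb+\Zb$, where
\[
 \|\Yb\|_2^2\le C\int_{\{W>1\}}\Psi(W)\,d\mu,\qquad \|\Zb\|^2\le CR^{-d}.
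\]
\end{lem}

\begin{proof}
Let $J(x)$ be the least integer $J\ge0$ with $W(x)\le2^{dJ}$. Let $\Yb$ and $\Zb$ be the
parts of the kernel where $R\le|\xi|<2^{J(x)}R$ and where $|\xi|\ge2^{J(x)}R$, respectively.
Since $|\sigma|^2\le C|\xi|^{-N}$, we have $\|\Yb\|_2^2\le C\int WJ\,d\mu$. Here $J=0$ where
$W\le1$, and $J\le C\log(e+W)$ everywhere. This proves the first bound.

Given $f\in L_1\cap L_2$, let $f_j$ be its restriction to the shell
$2^jR\le|\xi|<2^{j+1}R$, and put $v_j=\Sb f_j$. Apply Lemma~\ref{L.kernel} with
$h=(2^jR)^{-1}$ and a fixed $\chi$ equal to $1$ for $1\le|\xi|\le2$. This gives
$\int|v_j|^2d\mu\le C(2^jR)^{-d}\|f_j\|^2$. By the Cauchy--Schwarz inequality,
\[
 |\Zb f|^2=W\Big|\sum_{j\ge J}v_j\Big|^2
 \le W\sum_{j\ge J}2^{-jd}\cdot\sum_{j\ge0}2^{jd}|v_j|^2
 \le C\sum_{j\ge0}2^{jd}|v_j|^2 .
\]
Integrating against $\mu$, we get $\|\Zb f\|^2\le CR^{-d}\sum_j\|f_j\|^2\le CR^{-d}\|f\|^2$.
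\end{proof}

\begin{cor}\label{C.bdd}
$\|\Sb_W\|^2\le C\|W\|_\Psi$.
\end{cor}

\begin{proof}
By homogeneity we may assume that $\|W\|_\Psi=1$, so that
$\int W\,d\mu\le\int\Psi(W)\,d\mu\le1$. Then $\|\Sb_W\Pi_1\|_2\le C$, and it remains to use
Lemma~\ref{L.high} with $R=1$.
\end{proof}

\begin{rem}
Rectifiability and finite measure alone do not even give boundedness. Let $\XF\subset\R^2$
consist of the origin and, for each $k\ge1$, of finitely many circles around it, with radii
at most $\exp(-4^k)$ and total length between $2^{-k}$ and $2^{1-k}$. The functions
$v_k=\min\{1,4^{-k}\log_+(1/|x|)\}$ satisfy $\|v_k\|_{H^1}^2=O(4^{-k})$, whereas
$\int_\XF v_k^2\,d\Hc^1\ge2^{-k}$. So the form is unbounded for $\AF_0$ and $V=1$.
\end{rem}

\section{Eigenvalue estimates}

We use the Ky Fan inequalities
\[
 n(s+t,A+B)\le n(s,A)+n(t,B),\qquad n(st,AB)\le n(s,A)+n(t,B).
\]
The first one also holds for $n_\pm$ when $A$ and $B$ are self-adjoint. Since
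$n(s,\Yb)\le s^{-2}\|\Yb\|_2^2$, it gives
\begin{equation}\label{three}
 n(s+\|\Zb\|,\ \Fb+\Yb+\Zb)\le\rank\Fb+s^{-2}\|\Yb\|_2^2 .
\end{equation}

\begin{lem}[low frequencies]\label{L.low}
For $R\ge1$ and $0<r\le1$ we have $\Sb_W\Pi_R=\Fb+\Yb$, where
\[
 \rank\Fb\le C_0r^{-d},\qquad \|\Yb\|_2^2\le C(rR)^2\int W\,d\mu .
\]
\end{lem}

\begin{proof}
Cover $\supp\mu$ as in Definition~\ref{def}, and let $c(x)$ be the center of the first ball
containing $x$. Define $\Fb$ by replacing $\sigma(x,\xi)$ with $\sigma(c(x),\xi)$ in the
kernel of $\Sb_W\Pi_R$. Its rank is at most the number of balls. Since
$|\nabla_x\sigma|\le C\langle\xi\rangle^{1-N/2}$,
\[
 \int_{|\xi|<R}|\sigma(x,\xi)-\sigma(c(x),\xi)|^2\,d\xi
 \le Cr^2\int_{|\xi|<R}\langle\xi\rangle^{2-N}d\xi\le C(rR)^2.\qedhere
\]
\end{proof}

\begin{thm}\label{Est}
The operator $\Sb_W$ is compact, and for all $s,\la>0$ and real $V\in L^\Psi(\mu)$,
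\[
 n(s,\Sb_W)\le C\|W\|_\Psi\, s^{-2},\qquad
 n_\pm(\la,\Tb_{V\mu})\le C\|V_\pm\|_\Psi\,\la^{-1}.
\]
\end{thm}

\begin{proof}
Let $\|W\|_\Psi=1$ and $R\ge1$. By Lemma~\ref{L.high} and Lemma~\ref{L.low} with $r=1/R$,
we have $\Sb_W=\Fb+\Yb+\Zb$ with
\[
 \rank\Fb\le C_0R^d,\qquad\|\Yb\|_2\le C,\qquad\|\Zb\|\le CR^{-d/2}.
\]
Thus $\Sb_W$ is compact, and \eqref{three} gives $n(C_1R^{-d/2},\Sb_W)\le CR^d$. This is
the first estimate for $s\le C_1$. By Corollary~\ref{C.bdd} we may take $C_1\ge\|\Sb_W\|$,
and then $n(s,\Sb_W)=0$ for $s>C_1$. The second estimate follows from
$\pm\Tb_{V\mu}\le\Sb_{V_\pm}^*\Sb_{V_\pm}$.
\end{proof}

The same two lemmas show that only one window of frequencies matters.

\begin{lem}\label{L.window}
Let $d\ge1$, let $V$ be real and bounded, and put $\Tb=\Tb_{V\mu}$. Let $0<\ve<1$, and let
$\chi\in C_0^\infty(\R^N\setminus\{0\})$ satisfy $0\le\chi\le1$ and $\chi=1$ for
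$\ve^4\le|\xi|\le\ve^{-4}$. If $h=\la^{1/d}\le\ve^4$, then
\[
 n(C\ve\la,\ \Tb-\chi_h\Tb\chi_h)\le C\ve\la^{-1}.
\]
Here $C$ may depend on $\|V\|_\infty$, but not on $\ve$, $\chi$ or $\la$.
\end{lem}

\begin{proof}
With $R_1=\ve^4/h$ and $R_2=\ve^{-4}/h$ we have
\[
 \Sb(1-\chi_h)=\big[\Sb\Pi_{R_1}+\Sb(1-\Pi_{R_2})\big](1-\chi_h).
\]
By Lemma~\ref{L.low} with $r=h/\ve$, the operator $\Sb\Pi_{R_1}$ is the sum of an operator
of rank at most $C_0\ve/\la$ and one of Hilbert--Schmidt norm at most $C\ve^3$. By
Lemma~\ref{L.high} with $W=1$, we have $\|\Sb(1-\Pi_{R_2})\|\le C\ve^2\sqrt\la$. So
\eqref{three} and Theorem~\ref{Est} give, respectively,
\[
 n\big(C\ve^2\sqrt\la,\ \Sb(1-\chi_h)\big)\le C\ve/\la,\qquad
 n\big(\ve^{-1}\sqrt\la,\ \Sb^*V\big)\le C\ve^2/\la .
\]
By \eqref{factor} and the product inequality, $n(C\ve\la,\Tb(1-\chi_h))\le C\ve/\la$. The
same bound holds for the adjoint operator. It remains to write
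$\Tb-\chi_h\Tb\chi_h=(1-\chi_h)\Tb+\chi_h\Tb(1-\chi_h)$.
\end{proof}

\section{Eigenvalue asymptotics. Rectifiable sets}\label{S.as}

\subsection{Tangent planes}
Until Section~\ref{SS.proof} we fix an integer $d$, a measure $\mu=\mu_d$ as in
Theorem~\ref{Weyl}, and a bounded real function $V$. Put $P=V\mu$ and define the blow-ups
$P_{x,h}(G)=h^{-d}P(x+hG)$. By admissibility,
\begin{equation}\label{growth}
 |P_{x,h}|(B(z,r))\le C\|V\|_\infty r^d\quad\text{for all }x,z,h,r .
\end{equation}

A $d$-rectifiable set of finite measure has an approximate tangent plane almost everywhere
\cite[Theorem 2.83]{AFP}. That is, for $\mu$-almost every $x$ there is a $d$-dimensional
linear subspace $E_x$, depending measurably on $x$, such that the blow-ups of $\mu$
converge to $\Hc^d|_{E_x}$ vaguely, i.e., on compactly supported continuous functions.
Almost every $x$ is also a Lebesgue point of $V$ with respect to $\mu$. Hence
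\begin{equation}\label{blow}
 P_{x,h}\to V(x)\,\Hc^d|_{E_x}\quad\text{vaguely as }h\to0,\ \text{ for $\mu$-almost every }x.
\end{equation}

For a cut-off $\chi\in C_0^\infty(\R^N\setminus\{0\})$ with $0\le\chi\le1$, put
\[
 q_\chi(x,\zeta)=(2\pi)^{d-N}\int_{E_x^\perp}|a_0(x,\zeta+\eta)|^2\chi(\zeta+\eta)^2\,d\eta,
 \qquad\zeta\in E_x .
\]
(For $d=N$ there is no integration.) Let $\nu_\chi$ be the image of the measure
$(2\pi)^{-d}d\zeta\,\mu(dx)$ under the map $(x,\zeta)\mapsto V(x)q_\chi(x,\zeta)\in\R$.

\subsection{The spectrum in a frequency window}

\begin{proposition}\label{P.moments}
Let $h=\la^{1/d}$ and $\Bb_\la=\chi_h\Tb_P\chi_h$. For every $t>0$,
\[
 \nu_\chi(t,\infty)\le\liminf_{\la\to0}\la\,n_+(t\la,\Bb_\la)
 \le\limsup_{\la\to0}\la\,n_+(t\la,\Bb_\la)\le\nu_\chi[t,\infty).
\]
\end{proposition}

\begin{proof}
We have $\Bb_\la=(\Sb\chi_h)^*V(\Sb\chi_h)$, and $\Sb\chi_h$ is a Hilbert--Schmidt operator.
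By cyclicity of the trace, for $m\ge2$,
\[
 \Tr\Bb_\la^m=\int K_h(x_0,x_1)K_h(x_1,x_2)\cdots K_h(x_{m-1},x_0)\,P(dx_0)\cdots P(dx_{m-1}).
\]
Substitute $x_j=x+hz_j$, with $z_0=z_m=0$. Then $\la\Tr(\Bb_\la/\la)^m=\int I_h\,dP$, where
\[
 I_h(x)=\int\prod_{j=0}^{m-1}K_h(x+hz_j,x+hz_{j+1})\;P_{x,h}(dz_1)\cdots P_{x,h}(dz_{m-1}).
\]

Let $z=(z_1,\dots,z_{m-1})$. Since $|z|\le C_m\max_j|z_j-z_{j+1}|$, \eqref{decay} shows that
the integrand is $O(\langle z\rangle^{-p})$ for every $p$, uniformly in $x$ and $h$. By
\eqref{growth}, the functions $I_h$ are therefore uniformly bounded, and the contribution
of $\{|z|>L\}$ tends to zero uniformly as $L\to\infty$.

On $\supp\chi$ we have $a_h\to a_0$ uniformly. So \eqref{K} shows that, locally uniformly
in $w$ and $w'$,
\[
 K_h(x+hw,x+hw')\to k_x(w-w'),\quad
 k_x(w)=(2\pi)^{-N}\!\int e^{iw\cdot\xi}|a_0(x,\xi)|^2\chi(\xi)^2\,d\xi .
\]
By \eqref{growth} and \eqref{blow}, for almost every $x$ the product measures in $I_h(x)$
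converge vaguely to $V(x)^{m-1}$ times the Lebesgue measure on $E_x^{m-1}$. Hence
\[
 I_h(x)\to V(x)^{m-1}\int_{E_x^{m-1}}\prod_{j=0}^{m-1}k_x(z_j-z_{j+1})\,dz
 =\frac{V(x)^{m-1}}{(2\pi)^{d}}\int_{E_x}q_\chi(x,\zeta)^m\,d\zeta .
\]
The equality holds because the first integral is the value at $0$ of the $m$-fold
convolution of $k_x$ on $E_x$, and
$k_x(w)=(2\pi)^{-d}\int_{E_x}e^{iw\cdot\zeta}q_\chi(x,\zeta)\,d\zeta$ for $w\in E_x$.

Let $\nu^\la$ be $\la$ times the counting measure of the nonzero eigenvalues of
$\Bb_\la/\la$. By dominated convergence, we have proved that
\[
 \int s^m\,\nu^\la(ds)\to\int s^m\,\nu_\chi(ds),\qquad m\ge2 .
\]
By Lemma~\ref{L.kernel}, $\|\Bb_\la/\la\|\le C_\chi\|V\|_\infty$. So the finite measures
$s^2\nu^\la$ and $s^2\nu_\chi$ are carried by one bounded interval. By the Weierstrass
theorem, $\int f\,d\nu^\la\to\int f\,d\nu_\chi$ for every continuous $f$ vanishing near $0$.
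It remains to approximate the indicator of $(t,\infty)$ by such functions from below and
from above.
\end{proof}

\subsection{The coefficient}
Let $q(x,\zeta)$ be defined like $q_\chi$, but with $\chi=1$. It is finite for $\zeta\ne0$
and homogeneous of degree $-d$ in $\zeta$. In polar coordinates in $E_x$, for $t>0$,
\begin{equation}\label{volume}
 \frac{\vol\{\zeta:V(x)q(x,\zeta)>t\}}{(2\pi)^{d}}
 =\frac{V_+(x)}{td\,(2\pi)^d}\int_{|\zeta|=1}q(x,\zeta)\,dS(\zeta)
 =\frac{V_+(x)\rho(x)}{td},
\end{equation}
and the same holds with $\ge$ in place of $>$. To see the second equality, write
$\xi=\zeta+\eta$. Then
\[
 (2\pi)^{-d}\int_{|\zeta|=1}q\,dS=(2\pi)^{-d}\int_{1<|\zeta|<e}q\,d\zeta
 =(2\pi)^{-N}\int_{1<|\zeta|<e}|a_0(x,\xi)|^2\,d\xi=\rho(x),
\]
because almost every ray from the origin meets the set $\{\xi:1<|\zeta|<e\}$ in an interval
of logarithmic length one.

For each $\ve$ choose a cut-off $\chi^\ve$ as in Lemma~\ref{L.window}. Then
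$q_{\chi^\ve}\le q$, and $q_{\chi^\ve}\to q$ for $\zeta\ne0$ as $\ve\to0$. So \eqref{volume}
and Fatou's lemma give
\begin{equation}\label{nu}
 \nu_{\chi^\ve}[t,\infty)\le\frac1{td}\int\rho V_+\,d\mu
 \le\liminf_{\ve\to0}\nu_{\chi^\ve}(t,\infty).
\end{equation}

\subsection{Proof of Theorem~\ref{Weyl}}\label{SS.proof}
It is enough to consider $n_+$, since we may replace $P$ by $-P$.

Suppose first that all $V_d$ are bounded. Put
\[
 \Bb_{d,\la}=\chi^\ve_{h_d}\Tb_{V_d\mu_d}\chi^\ve_{h_d},\qquad h_d=\la^{1/d}.
\]
For fixed $\ve$ and small $\la$, the functions $\chi^\ve(\la^{1/d}\xi)$, $d=1,\dots,N$, have
disjoint supports. So the sum $\sum_d\Bb_{d,\la}$ is orthogonal, and the counting functions
of its terms add up. By Lemma~\ref{L.window}, for small $\la$,
\[
 n\Big(C\ve\la,\ \Tb_P-\sum_d\Bb_{d,\la}\Big)\le C\ve/\la .
\]
Fix $\delta\in(0,1)$. If $C\ve<\delta$, the Ky Fan inequality gives
\[
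 \sum_dn_+\big((1+\delta)\la,\Bb_{d,\la}\big)-\frac{C\ve}\la\le n_+(\la,\Tb_P)
 \le\sum_dn_+\big((1-\delta)\la,\Bb_{d,\la}\big)+\frac{C\ve}\la .
\]
Multiply by $\la$. Let $\la\to0$, using Proposition~\ref{P.moments}, and then let $\ve\to0$,
using \eqref{nu}. We find that the lower and upper limits of $\la n_+(\la,\Tb_P)$ lie
between $C_+/(1+\delta)$ and $C_+/(1-\delta)$. Since $\delta$ is arbitrary, \eqref{main}
follows.

In the general case let $V_d'=V_d\mathbf 1_{\{|V_d|\le M\}}$ and $P'=\sum_dV_d'\mu_d$. By
dominated convergence, $\gamma:=\sum_d\|V_d-V_d'\|_\Psi\to0$ as $M\to\infty$, and the
coefficient $C_+$ for $P'$ tends to the one for $P$. By Theorem~\ref{Est},
\begin{equation}\label{approx}
 n_+\big((1+\delta)\la,\Tb_{P'}\big)-\frac{C\gamma}{\delta\la}\le n_+(\la,\Tb_P)
 \le n_+\big((1-\delta)\la,\Tb_{P'}\big)+\frac{C\gamma}{\delta\la}.
\end{equation}
Multiply by $\la$ and let $\la\to0$, $M\to\infty$, $\delta\to0$, in this order. \qed

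\section{Connes measurability}

This section is independent of Section~\ref{S.as}. We use the following criterion; see
\cite[Theorem 10.1.3]{LSZ} or \cite[Sect.~2]{CRSZ}. \emph{If $0\le\Tb\in\SF_{1,\infty}$ and
$\sum_{k\le n}s_k(\Tb)=c\log n+O(1)$, then $\tau(\Tb)=c$ for every normalized trace $\tau$.}
For Dixmier traces this is immediate from their definition.

\begin{proof}[Proof of Theorem~\ref{Connes}]
By linearity we may assume that $P=W\mu$, where $W\ge0$ and $\mu$ is $d$-admissible. By
Theorem~\ref{Est}, $\Tb_P\in\SF_{1,\infty}$. For large $n$ define $R\ge1$ by $C_0R^d=n$, and
put $\Lb=\Sb_W\Pi_R$ and $\Hb=\Sb_W(1-\Pi_R)$. The nonzero eigenvalues of $\Tb_P$ are those
of $\Sb_W\Sb_W^*=\Lb\Lb^*+\Hb\Hb^*$.

By Lemma~\ref{L.low} with $r=1/R$, the operator $\Lb$ differs from an operator of rank at
most $n$ by $O(1)$ in the Hilbert--Schmidt norm. Hence $\sum_{k>n}s_k(\Lb)^2=O(1)$. By
Lemma~\ref{L.high},
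\[
 \sum_{k\le n}s_k(\Hb)^2\le2\|\Yb\|_2^2+2n\|\Zb\|^2=O(1).
\]
The sum of the $n$ largest eigenvalues is monotone and subadditive on nonnegative
operators. Therefore $\sum_{k\le n}s_k(\Tb_P)=\|\Lb\|_2^2+O(1)$. Finally,
\[
 \|\Lb\|_2^2=\int W(x)\int_{|\xi|<R}|\sigma(x,\xi)|^2\,d\xi\,\mu(dx)
 =\log R\int\rho W\,d\mu+O(1),
\]
and $\log R=d^{-1}\log n+O(1)$.
\end{proof}

\section{Spectral problems on Riemannian manifolds}\label{S.man}

Let $\AF$ be a classical pseudodifferential operator of order $-N/2$ on a closed Riemannian
manifold $\Mc$ of dimension $N$. Balls and Hausdorff measures now refer to the Riemannian
distance, and $\rho(x)$ is $(2\pi)^{-N}$ times the integral of $|a_0(x,\cdot)|^2$ over the
unit sphere in $T_x^*\Mc$. The next statement contains \cite[Theorem 7.1]{R}.

\begin{thm}
Theorems~\ref{Weyl} and~\ref{Connes}, and the estimate for $n_\pm$ in Theorem~\ref{Est},
hold on $\Mc$.
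\end{thm}

\begin{proof}
Suppose first that the measures are supported in a compact subset $K$ of a coordinate
domain $U_0$, not necessarily connected. Choose further coordinate domains $U_1,\dots,U_l$
and real functions $\varphi_i\in C_0^\infty(U_i)$ such that $\sum_{i=0}^l\varphi_i^2=1$ and
$\varphi_0=1$ near $K$. We may assume that the images of the $U_i$ in $\R^N$ are bounded and
disjoint. Let $g$ be the determinant of the metric tensor. Define an isometry
$\Ic:L_2(\Mc)\to L_2(\R^N)$ by setting $\Ic u=g^{1/4}\varphi_iu$ on the image of $U_i$, and
$\Ic u=0$ elsewhere.

Take a smooth $\theta$, equal to $1$ on $K$ and supported in the interior of
$\{\varphi_0=1\}$. In the coordinates of $U_0$, the operator $\theta\AF\Ic^*$ is a compactly
supported classical operator in $\R^N$, since the terms with $i\ge1$ have smooth kernels.
Its principal symbol on $K$ is $g^{-1/4}a_0$, so its Euclidean density $\rho$ equals the
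Riemannian density of $\AF$. The corresponding Birman--Schwinger operator is
$\Ic\Tb_P\Ic^*$, which has the same nonzero eigenvalues as $\Tb_P$. The chart is
bi-Lipschitz on $K$. It therefore preserves admissibility and rectifiability, and it changes
$\Hc^d$ by a factor bounded above and below, which we absorb in $V_d$. The Euclidean results
now apply.

For general measures, the estimate and the trace formula follow by a partition of unity. For
the asymptotics, cover $\Mc$ by finitely many coordinate balls $B_i$ whose boundaries are
null for all $\mu_d$. The disjoint union
$U_0=\bigcup_i\big(B_i\setminus\bigcup_{j<i}\overline{B_j}\big)$ is a coordinate domain of
full measure. Exhaust it by compact sets $K$, and use \eqref{approx} with
$V_d'=V_d\mathbf 1_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and
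Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{BS77} M.~Sh.~Birman, M.~Z.~Solomyak, Asymptotic behavior of the spectrum of
pseudodifferential operators with anisotropically homogeneous symbols, \emph{Vestnik
Leningrad. Univ.} (1977), no.~13, 13--21.

\bibitem{BS80} M.~Sh.~Birman, M.~Z.~Solomyak, \emph{Quantitative Analysis in Sobolev
Imbedding Theorems and Applications to Spectral Theory}, Amer. Math. Soc. Transl. (2) 114,
1980.

\bibitem{CRSZ} A.~Carey, A.~Rennie, F.~Sukochev, D.~Zanin, Universal measurability and the
Hochschild class of the Chern character, \emph{J. Spectr. Theory} 6 (2016), 1--41.

\bibitem{Cw} M.~Cwikel, Weak type estimates for singular values and the number of bound
states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{HKRV} D.~Hundertmark, P.~Kunstmann, T.~Ried, S.~Vugalter, Cwikel's bound reloaded,
\emph{Invent. Math.} 231 (2023), 111--167.

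\bibitem{KMS} M.~Kac, W.~L.~Murdock, G.~Szeg\H o, On the eigenvalues of certain Hermitian
forms, \emph{J. Rational Mech. Anal.} 2 (1953), 767--800.

\bibitem{KLPS} N.~Kalton, S.~Lord, D.~Potapov, F.~Sukochev, Traces of compact operators and
the noncommutative residue, \emph{Adv. Math.} 235 (2013), 1--55.

\bibitem{KSh} M.~Karuhanga, E.~Shargorodsky, On negative eigenvalues of two-dimensional
Schr\"odinger operators with singular potentials, \emph{J. Math. Phys.} 61 (2020), 051509.

\bibitem{LZ} S.~Liu, X.~Zhang, Cwikel estimates and Weyl's laws for $L\log L$ potentials on
quantum tori, arXiv:2610.20373.

\bibitem{LSZ} S.~Lord, F.~Sukochev, D.~Zanin, \emph{Singular Traces: Theory and
Applications}, De Gruyter, 2013.

\bibitem{PU} S.~P\'erez-Esteva, A.~Uribe, Szeg\H o limit theorems for singular
Berezin--Toeplitz operators, arXiv:1801.00366.

\bibitem{Po1} R.~Ponge, Connes' integration and Weyl's laws, \emph{J. Noncommut. Geom.} 17
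(2023), 719--767.

\bibitem{Po2} R.~Ponge, A noncommutative geometric approach to Birman--Solomyak's Weyl laws,
with applications to Connes' trace theorem, arXiv:2612.02054.

\bibitem{R} G.~Rozenblum, Eigenvalues of singular measures and Connes' noncommutative
integration, \emph{J. Spectr. Theory} 12 (2022), 259--300; arXiv:2103.02067.

\bibitem{RSh} G.~Rozenblum, E.~Shargorodsky, Eigenvalue estimates and asymptotics for
weighted pseudodifferential operators with singular measures in the critical case,
arXiv:2011.14877.

\bibitem{RT1} G.~Rozenblum, G.~Tashchiyan, Eigenvalue asymptotics for potential type
operators on Lipschitz surfaces, \emph{Russ. J. Math. Phys.} 13 (2006), 326--339.

\bibitem{RT2} G.~Rozenblum, G.~Tashchiyan, Eigenvalue asymptotics for potential type
operators on Lipschitz surfaces of codimension greater than 1, \emph{Opuscula Math.} 38
(2018), 733--758.

\bibitem{RT3} G.~Rozenblum, G.~Tashchiyan, Spectral asymptotics and estimates for matrix
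Birman--Schwinger operators with singular measures, arXiv:2508.14517.

\bibitem{Sol} M.~Solomyak, Piecewise-polynomial approximation of functions from
$H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger
operator, \emph{Israel J. Math.} 86 (1994), 253--275.

\bibitem{SZ} F.~Sukochev, D.~Zanin, Cwikel--Solomyak estimates on tori and Euclidean spaces,
arXiv:2008.04494.

\bibitem{Til} P.~Tilli, Locally Toeplitz sequences: spectral properties and applications,
\emph{Linear Algebra Appl.} 278 (1998), 91--120.

\end{thebibliography}

\end{document}
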